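\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\def\bT{{\mathbb T}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\Tr{{\rm Tr}}
\def\Sp{{\rm Sp}}

\title{Convergence of the Ricci flow on noncommutative two-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Ricci flow on a noncommutative 2-torus, started at any smooth Weyl factor, exists for all positive times and converges exponentially to the flat metric of the same area, and we find the optimal rate. This answers a question of Bhuyain and Marcolli. The proof also gives convergence of the Connes--Moscovici gradient flow of the determinant.
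\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to extend to noncommutative 2-tori Hamilton's theorem \cite{Ham88} that the Ricci flow takes every metric on the 2-torus to a flat one. Bhuyain and Marcolli \cite{BM} defined the Ricci flow of a Weyl factor $\rho=e^{-h}$, with $h=h^*\in\cA_\theta^\infty$, by the equation
\begin{equation}\label{BMeq}
\frac{d\lambda}{dt}=\lambda\,\tau(f^*f\,\cR)
\end{equation}
for the eigenvalues $\lambda$ and normalized eigenfunctions $f$ of the Laplacian. Here $\tau$ is the trace and $\cR$ is the curvature density. (They write $f^2$, which we read as $f^*f$ because eigenfunctions need not be self-adjoint.) They asked whether every metric flows to a flat metric.

Equation \eqref{BMeq} consists of the diagonal entries of an operator identity, which is equivalent to the evolution equation
\begin{equation}\label{rhoflow}
\frac{d\rho}{dt}=-\cR .
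\end{equation}
Our main result is that, for every $\theta$, every translation invariant complex structure and every $h_0=h_0^*\in\cA_\theta^\infty$, equation \eqref{rhoflow} has a unique smooth solution for $0\le t<\infty$ with $h(0)=h_0$, and that
\begin{equation}\label{expansion}
h(t)=h_\infty+e^{-\Lambda t}\,v+O(e^{-\Lambda' t}),\qquad \Lambda'>\Lambda,
\end{equation}
in the topology of $\cA_\theta^\infty$. The limit is the scalar $h_\infty=-\log\tau(e^{-h_0})$, and $v$ lies in the first nonzero eigenspace of the flat Laplacian. For the complex structure used in \cite{BM} the rate is
$$\Lambda=\frac{2\pi^2}{\tau(e^{-h_0})},$$
and it is optimal. This is Corollary \ref{Hamilton}. It is a case of Theorem \ref{main}, which treats a whole class of gradient flows of the determinant of the Laplacian. The eigenvalues of the solution satisfy \eqref{BMeq}, as shown in Proposition \ref{eigen}.

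\subsection{The Ricci flow and modular curvature}

The conformal geometry of noncommutative tori originates in the Gauss--Bonnet theorem of Connes and Tretkoff \cite{CT}. Equation \eqref{BMeq} was obtained in \cite{BM} by combining their calculation with Di Cerbo's formula \cite{Cer} for the eigenvalues of a surface under the Ricci flow. Closed expressions for the curvature were found by Connes and Moscovici \cite{CM} and by Fathizadeh and Khalkhali \cite{FK}. Connes and Moscovici also computed the determinant of the Laplacian and its gradient, proved the analog of the Osgood--Phillips--Sarnak theorem \cite{OPS} that flat metrics maximize it for fixed area, and proposed its gradient flow as another version of the Ricci flow. Their formulas are our starting point.

The closest earlier convergence theorem is due to Duvenhage \cite{Duv}. It concerns the ordinary differential equation $d\rho/dt=-\triangle\log\rho$ in a matrix algebra and, as he points out, leaves the question of \cite{BM} open. Nonlinear equations on the noncommutative torus itself were studied by Rosenberg \cite{Ros} in the elliptic case, and local well-posedness of semilinear heat equations was recently proved in \cite{YY}. The flows of \cite{BM} and \cite{CM} are quasilinear, and we know of no earlier existence or convergence theorem for either of them.

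\subsection{The Ricci flow and concentration of energy}

On an ordinary torus the Ricci flow is a scalar equation. In the noncommutative case it behaves like a system. Its leading coefficient is a function of the modular operator, and it contains a term quadratic in the first derivatives of $h$. As for the harmonic map heat flow of a surface \cite{Str}, this term is critical for the energy, and the main difficulty is to exclude concentration of energy at small scales.

We use two facts. The first is that the curvature, paired with any monotone function of $h$, has a definite sign (Proposition \ref{positivity}). This replaces the maximum principle. The second is that, for irrational $\theta$, the constant in the Ladyzhenskaya inequality tends to zero at high frequencies (Lemma \ref{GN}). This fails on the ordinary torus, so it is not seen by inequalities that hold for all $\theta$, such as those of \cite{XXY}, \cite{RST}. The idea that noncommutativity can improve nonlinear estimates appears in McDonald's work \cite{McD} on noncommutative Euclidean spaces. For rational $\theta$ we use instead a local form of the first fact, together with an inequality from \cite{Str}.

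\smallskip

We end the paper with consequences for the spectrum and the determinant of the Laplacian, and with some open questions.

\section{Ricci flow and the determinant}

In this section we write the Ricci flow as a gradient flow. We first fix notation and recall the results of \cite{CT} and \cite{CM} that we need.

\subsection{Noncommutative tori and Sobolev norms}

For $\theta\in\R$, let $\cA_\theta$ be the universal $C^*$-algebra on two unitaries with $UV=e^{2\pi i\theta}VU$. The smooth algebra $\cA_\theta^\infty$ consists of the series $a=\sum_{n\in\Z^2}a_nU^{n_1}V^{n_2}$ with rapidly decreasing coefficients. It carries the faithful trace $\tau(a)=a_0$ and the derivations $\delta_j$ that multiply $a_n$ by $n_j$. We write $\|a\|$ for the $C^*$-norm, $\|a\|_p=\tau(|a|^p)^{1/p}$, and $\cH_0$ for the completion with respect to $\langle a,b\rangle=\tau(b^*a)$.

A complex structure is given by $\omega=\omega_1+i\omega_2$ with $\omega_2>0$. The case considered in \cite{BM} is $\omega=i$. The derivations
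$$d_1=i(\delta_1+\omega_1\delta_2),\qquad d_2=i\omega_2\delta_2$$
commute with the involution and satisfy $\tau\circ d_j=0$. The flat Laplacian $\triangle=-d_1^2-d_2^2$ has the eigenvalues $|n_1+\omega n_2|^2$, which we list as $0=\mu_0<\mu_1\le\mu_2\le\cdots$.

For a word $J=(j_1,\dots,j_l)$ in the letters $1,2$, put $d_J=d_{j_1}\cdots d_{j_l}$ and $|J|=l$. We use the seminorms
$$|a|_l^2=\langle\triangle^la,a\rangle=\sum_{|J|=l}\|d_Ja\|_2^2,\qquad l\ge1 .$$
Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{basic}
\mu_1|a|_l^2\le|a|_{l+1}^2,\qquad |a|_{l+1}^2\le|a|_l\,|a|_{l+2},\qquad \|a-\tau(a)\|\le C|a|_2 .
\end{equation}
These seminorms and $|\tau(a)|$ define the topology of $\cA_\theta^\infty$, in which bounded sets are relatively compact. Throughout, $c$ and $C$ denote positive constants, which may depend on $\theta$ and $\omega$.

If $\theta=p/q$ is rational, choose unitary $q\times q$ matrices with $U_0V_0=e^{2\pi i\theta}V_0U_0$. Then $U\mapsto e^{iy_1}U_0$, $V\mapsto e^{iy_2}V_0$ embeds $\cA_\theta^\infty$ in $\cB=C^\infty(\bT^2,M_q(\C))$. The trace extends as the average of the normalized matrix trace, and $d_1,d_2$ extend as constant vector fields, orthonormal for a flat metric on $\bT^2$. If $\theta$ is irrational we put $\cB=\cA_\theta^\infty$.

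\subsection{Functions of the Weyl factor}

We use the standard calculus of multiple operator integrals, see \cite{Pel} and, in the present context, \cite{Les}. Let $h=h^*\in\cB$ and $\phi\in C^\infty(\R^{r+1})$. After a cutoff we can write $\phi(x_0,\dots,x_r)=\int e^{i\xi\cdot x}\hat\phi(\xi)\,d\xi$ near $\Sp(h)^{r+1}$, with $\hat\phi$ a Schwartz function. The element
$$\phi_h[a_1,\dots,a_r]=\int e^{i\xi_0h}a_1e^{i\xi_1h}\cdots a_re^{i\xi_rh}\,\hat\phi(\xi)\,d\xi$$
does not depend on the cutoff. We need the following rules.

\begin{itemize}
\item[(F1)] If $1/p=\sum1/p_i$ with $1\le p,p_i\le\infty$, then $\|\phi_h[a_1,\dots,a_r]\|_p\le C\prod\|a_i\|_{p_i}$, where $C$ depends only on $\phi$ and on a bound for $\|h\|$.

\item[(F2)] For $r=1$, the operator $\phi_h$ on $L^2(\tau)$ is the function $\phi$ of left and right multiplication by $h$. If $\phi$ is real, it is self-adjoint and bounded below by the minimum of $\phi$ on $\Sp(h)^2$. If $\phi$ is also symmetric, it preserves self-adjoint elements.

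\item[(F3)] If $D$ is $d_j$, or the derivative in a parameter, then
$$D\,\phi_h[a_1,\dots,a_r]=\sum_{i=1}^r\phi_h[\dots,Da_i,\dots]+\sum_{i=0}^r\phi^{(i)}_h[\dots,a_i,Dh,a_{i+1},\dots],$$
where $\phi^{(i)}\in C^\infty(\R^{r+2})$ is the divided difference of $\phi$ in the variable $x_i$.

\item[(F4)] Central factors can be taken out of any argument. An argument $a_i=\psi(h)$ can be removed by setting $x_{i-1}=x_i$ and multiplying $\phi$ by $\psi(x_i)$. Applying $\chi_h$, with $\chi\in C^\infty(\R^2)$, multiplies $\phi$ by $\chi(x_0,x_r)$. Finally,
$$\tau(a_0\,\phi_h[a_1,a_2])=\tau(a_1\,\tilde\phi_h[a_2,a_0]),\qquad\tilde\phi(x_0,x_1,x_2)=\phi(x_2,x_0,x_1).$$
\end{itemize}

Here (F1) is H\"older's inequality, (F2) is the spectral theorem, (F3) is Duhamel's formula for $De^{i\xi h}$, and (F4) is checked on exponentials.

\subsection{Curvature as a gradient}

For $h=h^*\in\cA_\theta^\infty$, put $k=e^{h/2}$, $\rho=e^{-h}$ and $\varphi(a)=\tau(a\rho)$. We call $\varphi(1)$ the area, and we call the metric flat if $h$ is a scalar. The Laplacian of \cite{CT} is
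$$\triangle'f=(\triangle f)\rho^{-1}.$$
It is self-adjoint for $\langle f,g\rangle_\varphi=\varphi(g^*f)$ and anti-unitarily equivalent to $k\triangle k$ on $\cH_0$. Its eigenfunctions solve $\triangle f=\lambda f\rho$, and are therefore smooth. The curvature density $\cR$ is defined by the condition that $\frac1{12\pi}\tau(a\cR)$ be the constant term in the expansion of $\Tr(a\,e^{-tk\triangle k})$ as $t\to0^+$.

Consider the smooth, even, strictly positive functions
$$\sigma(s)=\frac{\sinh(s/2)}{s/2},\qquad\kappa(s)=\frac{6\,(s\coth(s/2)-2)}{s^2},$$
which equal $1$ at $s=0$, and the smooth function
$$\gamma(s_1,s_2)=\frac{\kappa(s_2)-\kappa(s_1)}{s_1+s_2}+\frac{\kappa(s_1+s_2)-\kappa(s_2)}{s_1}-\frac{\kappa(s_1+s_2)-\kappa(s_1)}{s_2}.$$
We view them as functions of the $x_i$ through $s=s_1=x_1-x_0$ and $s_2=x_2-x_1$, and define
\begin{equation}\label{EG}
E(h)=\frac12\sum_j\tau\big(d_jh\,\kappa_h[d_jh]\big),\qquad G(h)=\kappa_h[\triangle h]+\sum_j\gamma_h[d_jh,d_jh].
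\end{equation}

\begin{lem}\label{CMlem} {\rm (Connes--Moscovici \cite{CM})}
For irrational $\theta$ one has
\begin{equation}\label{RG}
\sigma_h[\cR]=-\frac{2\pi^2}{\omega_2}\,G(h),
\end{equation}
and the zeta regularized determinant is given by
\begin{equation}\label{Polyakov}
\log{\det}'\triangle'=\log{\det}'\triangle+\log\varphi(1)-\frac{\pi}{6\omega_2}\,E(h).
\end{equation}
\end{lem}

The translation from the notation of \cite{CM} is given in the Appendix. For rational $\theta$ we take \eqref{RG} as the definition of $\cR$.

The next lemma is also contained in \cite{CM}. We give a proof because we need the intermediate formula \eqref{firstvar}, and we need it in $\cB$.

\begin{lem}\label{gradient}
For self-adjoint $h,b\in\cB$ one has $\frac{d}{d\epsilon}\big|_{\epsilon=0}E(h+\epsilon b)=\tau(b\,G(h))$. In particular, $G(h)$ is self-adjoint.
\end{lem}

\proof By (F2) and (F3), the derivative equals
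\begin{equation}\label{firstvar}
\sum_j\tau\big(d_jb\,\kappa_h[d_jh]\big)+\frac12\sum_j\tau\Big(d_jh\,\big(\kappa^{(0)}_h[b,d_jh]+\kappa^{(1)}_h[d_jh,b]\big)\Big),
\end{equation}
where
$$\kappa^{(0)}=\frac{\kappa(s_2)-\kappa(s_1+s_2)}{s_1},\qquad\kappa^{(1)}=\frac{\kappa(s_1+s_2)-\kappa(s_1)}{s_2}.$$
Integration by parts turns the first sum into
$$\tau\big(b\,\kappa_h[\triangle h]\big)-\sum_j\tau\big(b\,(\kappa^{(0)}+\kappa^{(1)})_h[d_jh,d_jh]\big).$$
By the cyclic rule in (F4), the second is $\sum_j\tau(b\,\phi_h[d_jh,d_jh])$ with
$$\phi=\frac12\kappa^{(0)}(x_2,x_0,x_1)+\frac12\kappa^{(1)}(x_1,x_2,x_0)=\frac{\kappa(s_2)-\kappa(s_1)}{s_1+s_2}.$$
Since $\gamma=\phi-\kappa^{(0)}-\kappa^{(1)}$, the formula follows. As $E$ is real, $\tau(bG(h))$ is real for all $b=b^*$, so $G(h)$ is self-adjoint.
\endproof

\subsection{From the eigenvalues to the metric}\label{metricsec}

Equation \eqref{BMeq} alone cannot determine $\rho(t)$, since it is unchanged when one moves $\rho(t)$ by a time dependent translation of the torus. By first order perturbation theory, its left hand side is the diagonal entry $\langle\dot\triangle'f,f\rangle_\varphi$, where the dot denotes $d/dt$. Imposing the same identity on all entries removes the ambiguity.

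\begin{prop}\label{polar}
A smooth family of Weyl factors satisfies \eqref{rhoflow} if and only if
\begin{equation}\label{polarized}
\langle\dot\triangle'f,g\rangle_\varphi=\lambda\,\tau(g^*f\,\cR)
\end{equation}
whenever $\triangle'f=\lambda f$ and $g\in\cA_\theta^\infty$.
\end{prop}

\proof We have $\dot\triangle'f=-\lambda f\dot\rho\rho^{-1}$, so \eqref{polarized} says that $\lambda f(\dot\rho+\cR)=0$. This follows from \eqref{rhoflow}. Conversely, it implies $f(\dot\rho+\cR)=0$ for all $f$ orthogonal to $\ker\triangle'=\C1$, in particular for $f=U-\varphi(U)/\varphi(1)$. This element is invertible, because $|\varphi(U)|<\varphi(1)$ by the strict Cauchy--Schwarz inequality. Hence $\dot\rho+\cR=0$.
\endproof

For $\theta=0$ and $\omega=i$, equation \eqref{rhoflow} reads $\dot\rho=-2\pi^2\triangle\log\rho$, which is Hamilton's flow with time rescaled by $2\pi^2$.

In general (F3) gives $\dot\rho=-\big(e^{-(x_0+x_1)/2}\sigma\big)_h[\dot h]$. By \eqref{RG}, equation \eqref{rhoflow} is therefore equivalent to
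\begin{equation}\label{flow}
\dot h=-m_h[G(h)]
\end{equation}
with
\begin{equation}\label{mBM}
m(x_0,x_1)=\frac{2\pi^2}{\omega_2}\,\frac{e^{(x_0+x_1)/2}}{\sigma(x_1-x_0)^2}.
\end{equation}

We will study \eqref{flow} for an arbitrary smooth symmetric function $m:\R^2\to(0,\infty)$. This includes the gradient flow of the functional $F=\log\varphi(1)-\log\det'\triangle'$ of \cite{CM}. By \eqref{Polyakov}, that flow corresponds to $m=\pi/(6\omega_2)$ when the gradient is taken in $\cH_0$, and to $m=\frac{\pi}{3\omega_2}(e^{-x_0}+e^{-x_1})^{-1}$ when it is taken for ${\rm Re}\langle\cdot,\cdot\rangle_\varphi$. It also includes the reading of \eqref{BMeq} in which $f^*f$ is replaced by $uu^*$, with $u=k^{-1}f^*$ the normalized eigenvector of $k\triangle k$. That reading gives $\dot\rho=-k^{-1}\cR k^{-1}$, that is, $m=2\pi^2/(\omega_2\sigma^2)$.

\section{Estimates in terms of the curvature}

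In this section $h$ does not depend on time and we write $G=G(h)$. We show that $G$ controls two derivatives of $h$, with no smallness assumption.

\subsection{A positivity identity}

A direct differentiation gives
$$\nu(s):=\kappa(s)+\frac s2\,\kappa'(s)=\frac{(s^2\kappa(s))'}{2s}=\frac{3\,(\sinh s-s)}{2s\,\sinh^2(s/2)} .$$
Thus $\nu$ is smooth, even and strictly positive, with $\nu(0)=1$.

\begin{prop}\label{positivity}
Let $h=h^*\in\cB$, let $\psi:\R\to\R$ be smooth, and let $z=z^*$ be central in $\cB$. Then
\begin{equation}\label{identity}
\tau\big(z\,\psi(h)\,G\big)=\sum_j\tau\big(z\,d_jh\,(\nu\,\psi^{(0)})_h[d_jh]\big)+\sum_j\tau\big(d_jz\;\psi(h)\,d_jh\big).
\end{equation}
In particular, $\tau(\psi(h)G)\ge0$ whenever $\psi$ is nondecreasing.
\end{prop}

\proof Take $b=z\psi(h)$ in \eqref{firstvar}. We have $d_jb=z\,\psi^{(0)}_h[d_jh]+(d_jz)\psi(h)$. The element $d_jz$ is central and $\kappa(0)=1$, so $\kappa_h$ fixes $(d_jz)\psi(h)$. By (F2), the first sum in \eqref{firstvar} becomes
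$$\sum_j\tau\big(z\,d_jh\,(\kappa\,\psi^{(0)})_h[d_jh]\big)+\sum_j\tau\big(d_jz\;\psi(h)\,d_jh\big).$$
Next, $\kappa^{(0)}(x_0,x_0,x_1)=-\kappa'(s)$ and $\kappa^{(1)}(x_0,x_1,x_1)=\kappa'(s)$. By (F4),
$$\kappa^{(0)}_h[b,d_jh]+\kappa^{(1)}_h[d_jh,b]=z\,\big((\psi(x_1)-\psi(x_0))\,\kappa'(s)\big)_h[d_jh].$$
Since $\psi(x_1)-\psi(x_0)=s\,\psi^{(0)}$, adding the two contributions gives \eqref{identity}. If $\psi$ is nondecreasing then $\nu\psi^{(0)}\ge0$, and the last assertion follows from (F2) with $z=1$.
\endproof

The case $z=\psi=1$ is the identity $\tau(G)=0$, which is the Gauss--Bonnet theorem of \cite{CT}. A linear function $\psi$ gives the following.

\begin{cor}\label{firstder}
If $\|h\|\le M$, then $|h|_1\le C_M\|G\|_2$. In particular, $\cR=0$ only for flat metrics.
\end{cor}

\proof With $z=1$ and $\psi(x)=x-\tau(h)$, identity \eqref{identity} gives
$$\min_{|s|\le2M}\nu(s)\;|h|_1^2\le\tau\big((h-\tau(h))\,G\big)\le\mu_1^{-1/2}\,|h|_1\,\|G\|_2 .$$
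\endproof

\subsection{Irrational rotations and interpolation}

Let $P_N$ be the orthogonal projection onto the span of the $U^{n_1}V^{n_2}$ with $|n_1|,|n_2|\le N$. For $N\ge1$, let $\beta_N$ be the best constant in
$$\|a\|\le\beta_N\,N\,\|a\|_2,\qquad a=P_Na .$$
Summing the Fourier coefficients gives $\beta_N\le(2N+1)/N\le3$, and the first inequality is an equality for $\theta=0$.

\begin{lem}\label{Bernstein}
If $\theta$ is irrational, then $\beta_N\to0$ as $N\to\infty$.
\end{lem}

\proof Represent $\cA_\theta$ on $\ell^2(\Z)$ by $(U\xi)(n)=e^{2\pi in\theta}\xi(n)$ and $(V\xi)(n)=\xi(n-1)$. This is isometric, since $\cA_\theta$ is simple. An element $a=P_Na$ acts by
$$(a\xi)(n)=\sum_{|j|\le N}f_j(n\theta)\,\xi(n-j),$$
where the $f_j$ are trigonometric polynomials of degree at most $N$ on $\R/\Z$. The function $S=\sum_j|f_j|^2$ satisfies
$$\int_0^1S=\|a\|_2^2,\qquad\int_0^1|S'|\le2\sum_j\|f_j\|_{L^2}\|f_j'\|_{L^2}\le4\pi N\|a\|_2^2 .$$
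By Cauchy--Schwarz, $|(a\xi)(n)|^2\le S(n\theta)\sum_{|n-l|\le N}|\xi(l)|^2$. Summing over $n$, we get
\begin{equation}\label{orbit}
\|a\|^2\le\sup_{l\in\Z}\sum_{|n-l|\le N}S(n\theta).
\end{equation}

We estimate this sum as in Gallagher's proof of the large sieve \cite{Gal}. Fix an integer $L\ge2$ and let $\eta=\min_{0<j<L}{\rm dist}(j\theta,\Z)>0$. For $L$ consecutive values of $n$, the open arcs $I_n$ of length $\eta$ centered at $n\theta$ are disjoint, and
$$S(n\theta)\le\eta^{-1}\int_{I_n}S+\int_{I_n}|S'| .$$
Splitting the sum in \eqref{orbit} into blocks of at most $L$ consecutive terms gives
$$\|a\|^2\le\Big(\frac{2N+1}{L}+1\Big)\big(\eta^{-1}+4\pi N\big)\,\|a\|_2^2 .$$
Hence $\limsup_N\beta_N^2\le8\pi/L$, and $L$ was arbitrary.
\endproof

The first inequality below is the usual Gagliardo--Nirenberg inequality, compare \cite{XXY}. The second is the improvement that we need.

\begin{lem}\label{GN}
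Let $2<p<\infty$, and let $a\in\cA_\theta^\infty$ with $\tau(a)=0$. Then
\begin{equation}\label{GN1}
\|a\|_p\le C_p\,\|a\|_2^{2/p}\,|a|_1^{1-2/p}.
\end{equation}
If $\theta$ is irrational, then for every $\epsilon>0$ there is $C_\epsilon$, independent of $a$, such that
\begin{equation}\label{GN2}
\|a\|_4^2\le\epsilon\,\|a\|_2\,|a|_1+C_\epsilon\|a\|_2^2 .
\end{equation}
\end{lem}

\proof Write $a=\sum_{i\ge0}b_i$, where $b_i$ contains the frequencies with $2^{i-1}<\max(|n_1|,|n_2|)\le2^i$. With $\alpha=1-2/p\in(0,1)$ we have
$$\|b_i\|_p\le\|b_i\|^\alpha\|b_i\|_2^{1-\alpha}\le\beta_{2^i}^\alpha\,2^{i\alpha}\min\big(\|a\|_2,\,C2^{-i}|a|_1\big).$$
Splitting the sum where the two entries of the minimum cross, we find
$$\sum_i2^{i\alpha}\min\big(\|a\|_2,\,C2^{-i}|a|_1\big)\le C_p\|a\|_2^{1-\alpha}|a|_1^\alpha .$$
This proves \eqref{GN1}. For $p=4$, treating the terms with $i<i_0$ separately gives
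$$\|a\|_4\le C_{i_0}\|a\|_2+C\sup_{i\ge i_0}\beta_{2^i}^{1/2}\,\|a\|_2^{1/2}|a|_1^{1/2},$$
and \eqref{GN2} follows from Lemma \ref{Bernstein}.
\endproof

\subsection{Second derivatives}

We now combine these results.

\begin{prop}\label{elliptic}
Let $\theta\in\R$ and $M>0$. There is a constant $C_M$ such that
$$|h|_2\le C_M\,\|G(h)\|_2$$
for all $h=h^*\in\cA_\theta^\infty$ with $\|h\|+|h|_1\le M$.
\end{prop}

\proof Constants in this proof may depend on $M$. By \eqref{EG}, (F1) and (F2),
$$c\,|h|_2\le\|\kappa_h[\triangle h]\|_2\le\|G\|_2+C\sum_j\|d_jh\|_4^2 .$$
It therefore suffices to show that, for all small $\epsilon>0$,
\begin{equation}\label{goal}
\sum_j\|d_jh\|_4^2\le C\epsilon^{1/2}\,|h|_2+C_\epsilon\|G\|_2 ,
\end{equation}
with $C$ independent of $\epsilon$.

If $\theta$ is irrational, \eqref{GN2} gives $\|d_jh\|_4^2\le\epsilon M|h|_2+C_\epsilon M|h|_1$, and \eqref{goal} follows from Corollary \ref{firstder}.

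If $\theta$ is rational, we view $h$ as a matrix valued function on $\bT^2$, and write $|dh|$ for the pointwise Hilbert--Schmidt norm of $(d_1h,d_2h)$. Identity \eqref{identity} will play the role that a convex function on the target plays for harmonic maps \cite{Gor}. A point has zero capacity in the plane, so there are $\eta=\eta(\epsilon)>0$ and a smooth function $0\le\chi\le1$, compactly supported in the unit disc, with $\chi=1$ on the disc of radius $\eta$ and $\int|d\chi|^2\le\epsilon^2$. For $y_0\in\bT^2$ set
$$R=\frac{\epsilon}{1+\|G\|_2},\qquad z(y)=\chi\Big(\frac{y-y_0}{R}\Big).$$
Then $\|z\|_2\le CR$ and $\|d_jz\|_2\le C\epsilon$. Apply \eqref{identity} with $\psi(x)=x$. The first sum on its right hand side is $\sum_j\langle\nu_h[z^{1/2}d_jh],z^{1/2}d_jh\rangle$. With $r=\eta R$, we obtain
\begin{equation}\label{small}
c\int_{B_r(y_0)}|dh|^2\le M\|z\|_2\|G\|_2+M\sum_j\|d_jz\|_2\|d_jh\|_2\le C\epsilon .
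\end{equation}
The classical Ladyzhenskaya inequality on discs of radius $r$, summed over a cover with bounded overlap, gives
$$\int_{\bT^2}|dh|^4\le C\Big(\sup_{y_0}\int_{B_r(y_0)}|dh|^2\Big)\big(|h|_2^2+r^{-2}|h|_1^2\big),$$
with $C$ independent of $r$, see \cite[\S3]{Str}. Since $|h|_1\le\min(M,C\|G\|_2)$, we have
$$r^{-1}|h|_1=(\eta\epsilon)^{-1}(1+\|G\|_2)\,|h|_1\le C_\epsilon\|G\|_2 .$$
Together with \eqref{small}, this proves \eqref{goal}.
\endproof

\section{Existence and convergence}

We fix a smooth symmetric function $m>0$, on which constants may now depend. By (F4), equation \eqref{flow} has the form $\dot h=\Phi(h)$, where
$$\Phi(h)=-A_h[\triangle h]-\sum_jB_h[d_jh,d_jh],\qquad A=m\,\kappa>0,\quad B=m(x_0,x_2)\,\gamma .$$
By Lemma \ref{gradient} and (F1)--(F3), $\Phi$ is a smooth map of the self-adjoint part of $\cA_\theta^\infty$ into itself, bounded on bounded sets. We write $\underline A(h)$ for the minimum of $A$ on $\Sp(h)^2$. A solution always means a smooth curve of self-adjoint elements of $\cA_\theta^\infty$.

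\subsection{Short time existence}

The following inequality serves both to construct solutions and to continue them.

\begin{lem}\label{higher}
Let $P$ be the identity or one of the $P_N$, and let $h=Ph$ solve $\dot h=P\Phi(h)$. At any time when $\|h\|+|h|_1\le M$, and for every $l\ge1$,
\begin{equation}\label{highereq}
\frac{d}{dt}|h|_l^2\le-\frac32\,\underline A(h)\,|h|_{l+1}^2+C_{l,M}\,|h|_2^2\,|h|_l^2 ,
\end{equation}
where $C_{l,M}$ does not depend on $P$.
\end{lem}

\proof We may assume that $h$ is not a scalar. Since $P$ commutes with $\triangle$,
$$\frac12\frac{d}{dt}|h|_l^2=\langle\Phi(h),\triangle^lh\rangle=\sum_{|J|=l-1}\langle d_J\Phi(h),d_J\triangle h\rangle .$$
By (F3), $d_J\Phi(h)=-A_h[d_J\triangle h]+Q_J$, where $Q_J$ is a finite sum of terms
\begin{equation}\label{terms}
\phi_h[d_{J_1}h,\dots,d_{J_r}h],\qquad r\ge2,\quad|J_i|\ge1,\quad\sum_i|J_i|=l+1,
\end{equation}
with smooth functions $\phi$ that do not depend on $h$. By (F2), the leading terms contribute at most $-\underline A(h)|h|_{l+1}^2$.

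Define $X:[1,\infty)\to(0,\infty)$ by $X(n)=|h|_n$ at the integers and by linear interpolation of $\log X$ between them. By \eqref{basic}, $\log X$ is convex, so
\begin{equation}\label{convex}
X(e)X(e')\le X(e_0)\,X(e+e'-e_0)\qquad\text{if }\ 1\le e_0\le\min(e,e').
\end{equation}
Inequality \eqref{GN1} gives $\|d_{J_i}h\|_{2r}\le CX(e_i)$ with $e_i=|J_i|+1-1/r$. Here $e_i\ge3/2$ and $\sum_ie_i=l+r$. We apply (F1), and then use \eqref{convex} $r-2$ times with $e_0=1$ and once with $e_0=3/2$. This bounds the $L^2$-norm of \eqref{terms} by
$$C\prod_iX(e_i)\le C\,X(1)^{r-2}\,X(\tfrac32)\,X(l+\tfrac12)=C\,|h|_1^{r-3/2}\big(|h|_2\,|h|_l\,|h|_{l+1}\big)^{1/2}.$$
As $\underline A(h)$ is bounded below in terms of $M$, Young's inequality now gives
$$\sum_J|\langle Q_J,d_J\triangle h\rangle|\le C\,|h|_{l+1}^{3/2}\big(|h|_2|h|_l\big)^{1/2}\le\frac14\underline A(h)\,|h|_{l+1}^2+C\,|h|_2^2\,|h|_l^2 ,$$
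and \eqref{highereq} follows.
\endproof

\begin{prop}\label{local}
For each $h_0=h_0^*\in\cA_\theta^\infty$, equation \eqref{flow} has a solution on an interval $[0,T]$ with $h(0)=h_0$, where $T>0$ depends only on an upper bound for $\tau(h_0)^2+|h_0|_2^2$. Two solutions with the same initial value agree.
\end{prop}

\proof We use Galerkin's method. Let $h_N$ solve the finite dimensional system $\dot h_N=P_N\Phi(h_N)$ with $h_N(0)=P_Nh_0$. Put $Y_N=\tau(h_N)^2+|h_N|_2^2$, so that $Y_N(0)\le Y$, the given bound. As long as $Y_N\le Y+1$, the quantity $\|h_N\|+|h_N|_1$ is bounded by \eqref{basic}, and $|\tau(\dot h_N)|\le\|\Phi(h_N)\|_1$ is bounded by (F1). With \eqref{highereq} for $l=2$ we get $\dot Y_N\le C_Y$. Hence all the $h_N$ exist and satisfy $Y_N\le Y+1$ on $[0,T]$, with $T=1/C_Y$.

Gronwall's lemma applied to \eqref{highereq} now bounds every $|h_N|_l$ on $[0,T]$, uniformly in $N$. Thus $h_N$ and $\dot h_N$ stay in a bounded subset of $\cA_\theta^\infty$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T],\cA_\theta^\infty)$. The limit satisfies $h(t)=h_0+\int_0^t\Phi(h(t'))\,dt'$, so it is a smooth solution.

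Let $h$ and $\tilde h$ be two solutions on a compact interval. Put $u=h-\tilde h$ and $W^2=\|u\|_2^2+|u|_1^2$. Applying (F3) along the segment from $\tilde h$ to $h$, and then (F1) with all factors other than $u$ and $d_ju$ in the $C^*$-norm, we get $\dot u=-A_h[\triangle u]+\cN$ with $\|\cN\|_2\le CW$. Therefore
$$\frac12\frac{d}{dt}W^2=\langle\dot u,u+\triangle u\rangle\le-c\,|u|_2^2+C\,|u|_2W+CW^2\le C'W^2 .$$
If $u(0)=0$, it follows that $u=0$.
\endproof

\subsection{The maximum principle}

Let $I(t)$ be the smallest closed interval containing $\Sp(h(t))$, and put
$$\Theta(x)=\int_0^x\frac{dy}{m(y,y)} .$$

\begin{prop}\label{maximum}
Along a solution of \eqref{flow}, the quantity $\tau(\Theta(h))$ is constant, and $I(t)\subset I(t_0)$ for $t\ge t_0$.
\end{prop}

\proof Let $\Psi:\R\to\R$ be smooth and put $\psi(x)=m(x,x)\Psi'(x)$. By (F2)--(F4),
\begin{equation}\label{tracefn}
\frac{d}{dt}\tau(\Psi(h))=\tau(\Psi'(h)\dot h)=-\tau\big(m_h[\Psi'(h)]\,G\big)=-\tau\big(\psi(h)\,G\big).
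\end{equation}
For $\Psi=\Theta$ this is $-\tau(G)=0$.

Now choose a smooth nondecreasing $\psi$ whose zero set is exactly $I(t_0)$, and let $\Psi$ be the primitive of $\psi(x)/m(x,x)$ that vanishes on $I(t_0)$. Then $\Psi>0$ outside $I(t_0)$. By \eqref{tracefn} and Proposition \ref{positivity}, $\tau(\Psi(h(t)))\le0$ for $t\ge t_0$. The trace is faithful, so $\Psi(h(t))=0$, which means that $\Sp(h(t))\subset I(t_0)$.
\endproof

\subsection{Long time behavior}

We are now ready to prove the main result.

\begin{thm}\label{main}
Let $\theta\in\R$, let $\omega$ be any complex structure, and let $m:\R^2\to(0,\infty)$ be smooth and symmetric. For every $h_0=h_0^*\in\cA_\theta^\infty$, equation \eqref{flow} has a unique solution on $[0,\infty)$ with $h(0)=h_0$. Define the real numbers $h_\infty$ and $\Lambda$ by
$$\Theta(h_\infty)=\tau(\Theta(h_0)),\qquad\Lambda=\mu_1\,m(h_\infty,h_\infty).$$
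Then there are $\Lambda'>\Lambda$ and $v\in\ker(\triangle-\mu_1)$ such that
$$h(t)=h_\infty+e^{-\Lambda t}\,v+O(e^{-\Lambda't})$$
in every seminorm of $\cA_\theta^\infty$. There are initial values for which $v\ne0$.
\end{thm}

\proof Let $[0,T_*)$ be the maximal interval of existence given by Proposition \ref{local}. By Proposition \ref{maximum}, $\|h(t)\|\le\|h_0\|$. Hence $m_h$ and $\kappa_h$ are bounded below uniformly in $t$, and Lemma \ref{gradient} gives
$$\frac{d}{dt}E(h)=-\langle m_h[G],G\rangle\le-c\,\|G\|_2^2,\qquad c\,|h|_1^2\le E(h)\le E(h_0).$$
Thus $\|h\|+|h|_1\le M$ on $[0,T_*)$ for some $M$, and Proposition \ref{elliptic} yields
$$\int_0^{T_*}|h|_2^2\,dt\le C\int_0^{T_*}\|G\|_2^2\,dt\le C\,E(h_0).$$
We insert $|h|_{l+1}^2\ge\mu_1|h|_l^2$ in \eqref{highereq} and apply Gronwall's lemma. This gives
\begin{equation}\label{decay}
|h(t)|_l\le C_l\,|h_0|_l\,\exp\Big(-\frac34\,\mu_1\int_0^t\underline A(h(t'))\,dt'\Big),\qquad l\ge1,
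\end{equation}
where $C_l$ depends on $h_0$ only through a bound for $\|h_0\|+|h_0|_1$. In particular $\tau(h)^2+|h|_2^2$ is bounded, so $T_*=\infty$ by Proposition \ref{local}.

Since $\underline A(h)\ge c$, all the seminorms $|h|_l$ decay exponentially. The intervals $I(t)$ are nested, and their length is at most $C|h(t)|_2$ by \eqref{basic}. They therefore shrink to a point, which is $h_\infty$ because $\tau(\Theta(h))$ is conserved and $\Theta$ is strictly increasing. Put $u=h-h_\infty$ and $m_\infty=m(h_\infty,h_\infty)$. Then $\|u\|\le C|h|_2$ and $\underline A(h(t))\to m_\infty$, so \eqref{decay} gives
\begin{equation}\label{twothirds}
u(t)=O(e^{-2\Lambda t/3})\quad\text{in }\cA_\theta^\infty .
\end{equation}

To obtain the exact rate, note that $A_{h_\infty}$ is multiplication by $m_\infty$, and write
$$\dot u=-m_\infty\triangle u+\cN,\qquad\cN=-(A_h-A_{h_\infty})[\triangle u]-\sum_jB_h[d_ju,d_ju].$$
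By (F3), applied along the segment from $h_\infty$ to $h$, every term of $\cN$ and of its derivatives contains at least two factors of the form $d_Ju$. By (F1) and \eqref{twothirds}, $\cN=O(e^{-4\Lambda t/3})$ in $\cA_\theta^\infty$. Let $\Pi$ be the projection onto $\ker(\triangle-\mu_1)$, and put
\begin{equation}\label{vformula}
v=\Pi h_0+\int_0^\infty e^{\Lambda t}\,\Pi\cN(t)\,dt .
\end{equation}
Duhamel's formula gives $\Pi u=e^{-\Lambda t}v+O(e^{-4\Lambda t/3})$. We also have $\tau(u(t))=-\int_t^\infty\tau(\cN)=O(e^{-4\Lambda t/3})$. On the remaining Fourier modes $\triangle\ge\mu'$ for some $\mu'>\mu_1$, and Duhamel's formula bounds this part of $u$ by $O(e^{-\Lambda't})$ for any $\Lambda'<\min(4\Lambda/3,\,m_\infty\mu')$. This proves the expansion.

Finally, take $h_0=\epsilon w$, with $w=w^*\ne0$ and $\triangle w=\mu_1w$. For small $\epsilon$, Proposition \ref{maximum} gives $\underline A(h(t))\ge\frac89m_\infty$ for all $t\ge0$. Then \eqref{decay} gives $u=O(\epsilon\,e^{-2\Lambda t/3})$, and so $\cN=O(\epsilon^2e^{-4\Lambda t/3})$, uniformly in $\epsilon$. By \eqref{vformula}, $v=\epsilon w+O(\epsilon^2)$, which is nonzero for small $\epsilon>0$.
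\endproof

\begin{cor}\label{Hamilton}
For every smooth initial Weyl factor $\rho_0=e^{-h_0}$, the Ricci flow \eqref{rhoflow} has a unique solution for all $t\ge0$. It preserves the area and converges in $\cA_\theta^\infty$ to the flat Weyl factor $\tau(\rho_0)$. The expansion \eqref{expansion} holds with
$$\Lambda=\frac{2\pi^2\mu_1}{\omega_2\,\tau(\rho_0)} .$$
The gradient flow in $\cH_0$ of the Connes--Moscovici functional $F$ also exists for all $t\ge0$, and satisfies \eqref{expansion} with $h_\infty=\tau(h_0)$ and $\Lambda=\pi\mu_1/(6\omega_2)$.
\end{cor}

\proof For the function \eqref{mBM} we have $m(x,x)=2\pi^2e^x/\omega_2$, so $\Theta$ is a multiple of $1-e^{-x}$. For constant $m$, the function $\Theta$ is linear.
\endproof

\section{Spectral invariants along the flow}

In this section $\rho(t)$ is the solution of \eqref{rhoflow} given by Corollary \ref{Hamilton}.

\subsection{The eigenvalues}

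The derivation of \eqref{BMeq} in \cite{BM} rests on the assumption, taken from \cite{Cer}, that eigenvalues and eigenfunctions vary differentiably. We do not need this assumption. Let $0<\lambda_1(t)\le\lambda_2(t)\le\cdots$ be the nonzero eigenvalues of $\triangle'$, with multiplicity.

\begin{prop}\label{eigen}
Each $\lambda_n$ is locally Lipschitz. At every time where it is differentiable, it satisfies \eqref{BMeq} for some corresponding eigenfunction $f$ with $\varphi(f^*f)=1$. Moreover,
$$\sup_{n\ge1}\Big|\log\frac{\tau(\rho_0)\,\lambda_n(t)}{\mu_n}\Big|\le Ce^{-\Lambda t}.$$
\end{prop}

\proof The $\lambda_n$ are min-max values of $|f|_1^2/\tau(f^*f\rho)$. The Lipschitz property follows from $\rho(t')\le(1+C|t'-t|)\rho(t)$. The last estimate follows from $e^{-\|u\|}\le\rho/\tau(\rho_0)\le e^{\|u\|}$, where $u=h-h_\infty$.

Suppose that $\lambda=\lambda_n$ is differentiable at $t$. Take $t_i\to t$ with $t_i\ne t$, and normalized eigenfunctions with $\triangle f_i=\lambda(t_i)f_i\rho(t_i)$. The numbers $|f_i|_1^2=\lambda(t_i)$ are bounded, so a subsequence converges in $\cH_0$. Since $\triangle$ is closed, the limit $f$ is a normalized eigenfunction for $\lambda(t)$. The identity $\langle\triangle f_i,f\rangle=\langle f_i,\triangle f\rangle$ reads
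$$\tau\Big(f^*f_i\,\big(\lambda(t_i)\rho(t_i)-\lambda(t)\rho(t)\big)\Big)=0 .$$
Dividing by $t_i-t$ and passing to the limit gives $\dot\lambda+\lambda\,\tau(f^*f\dot\rho)=0$, which is \eqref{BMeq}.
\endproof

In \cite{BM} the right hand side of \eqref{BMeq} is also written in terms of the value at zero of a zeta function, with the kernel of $\triangle'$ neglected. Keeping the kernel replaces $\cR$ by $\cR-12\pi\rho/\tau(\rho)$. Since $\cR$ is unchanged when $\rho$ is multiplied by a positive scalar, the resulting equation is solved by
$$(1+\alpha t)\;\rho\big(\alpha^{-1}\log(1+\alpha t)\big),\qquad\alpha=12\pi/\tau(\rho_0).$$
This version of the flow therefore also exists for all $t\ge0$, and becomes flat once the area is normalized.

\subsection{Determinant and entropy}

An analog of the theorem of Kokotov and Korotkin \cite{KK} on the monotonicity of the determinant was suggested in \cite{BM}. Monotonicity of the entropy was proved for matrix geometries in \cite{Duv}. Both hold for the Ricci flow on the noncommutative torus.

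\begin{prop}
For every smooth convex function $\Xi$ on $(0,\infty)$, the quantity $\tau(\Xi(\rho))$ is nonincreasing. In particular, the entropy $-\tau(\rho\log\rho)$ is nondecreasing. For irrational $\theta$,
$$\frac{d}{dt}\log{\det}'\triangle'=\frac1{12\pi}\,\tau(k\cR k\cR)\ge0,$$
with equality only at flat metrics, and $\det'\triangle'$ converges to $\tau(\rho_0)\det'\triangle$ with error $O(e^{-2\Lambda t})$.
\end{prop}

\proof For $\Psi(x)=\Xi(e^{-x})$, the function $\psi$ in \eqref{tracefn} is $-\frac{2\pi^2}{\omega_2}\Xi'(e^{-x})$. It is nondecreasing, so Proposition \ref{positivity} gives the first claim.

The area is constant, so by \eqref{Polyakov} the derivative of $\log\det'\triangle'$ is $\frac{\pi}{6\omega_2}\langle m_h[G],G\rangle$. By \eqref{RG} and \eqref{mBM}, this equals $\frac1{12\pi}\|k^{1/2}\cR k^{1/2}\|_2^2$. The equality case is Corollary \ref{firstder}. The last assertion follows from $E(h)\le C|h|_1^2=O(e^{-2\Lambda t})$.
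\endproof

\section{Further directions}

Our proof of Proposition \ref{elliptic} uses different arguments for rational and irrational $\theta$, and the constant it gives depends on the arithmetic of $\theta$. We do not know whether the constant can be chosen independently of $\theta$. This would be useful for studying the commutative limit of the flow uniformly in time.

Lesch and Moscovici \cite{LM} extended the formulas for the curvature and the determinant to Heisenberg modules, and it is natural to ask for the analog of Theorem \ref{main} there. Beyond a fixed conformal class, or in higher dimension, one might start from the Ricci density of \cite{FGK}. Our estimates use both the conformal structure and the dimension, and do not apply directly to such flows.

\section{Appendix}

We recall the formulas of \cite{CM} in their original form, as stated in the introduction of that paper, and deduce Lemma \ref{CMlem}. Let $\nabla(a)=ah-ha$, so that $\nabla,\nabla_1,\nabla_2$ correspond to our variables $s,s_1,s_2$. The Dirichlet form of \cite{CM} is $\square_\Re(h)=-\sum_jd_jh\,d_jh$. The constant term of the heat expansion is
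$$-\frac{\pi}{2\omega_2}\,\tau\Big(a\Big(K_0(\nabla)(\triangle h)+\frac12H_0(\nabla_1,\nabla_2)(\square_\Re(h))\Big)\Big),\qquad K_0(s)=\frac{s\coth(s/2)-2}{s\sinh(s/2)} .$$
The functions $\tilde K_0=2\sigma(s)K_0$ and $\tilde H_0=2\sigma(s_1+s_2)H_0$ are related by
\begin{align*}
-\frac12\tilde H_0(s_1,s_2)={}&\frac{\tilde K_0(s_2)-\tilde K_0(s_1)}{s_1+s_2}+\frac{\tilde K_0(s_1+s_2)-\tilde K_0(s_2)}{s_1}\\
&-\frac{\tilde K_0(s_1+s_2)-\tilde K_0(s_1)}{s_2},
\end{align*}
and the determinant is
$$\log{\det}'\triangle'=\log{\det}'\triangle+\log\varphi(1)+\frac{\pi}{8\omega_2}\,\tau\big(\tilde K_0(\nabla_1)(\square_\Re(h))\big).$$
We have $\tilde K_0=\frac23\kappa$, and hence $-\frac12\tilde H_0=\frac23\gamma$. Multiplying the density of the constant term by $12\pi$ and applying $\sigma_h$ gives \eqref{RG}. The last trace equals $-\frac43E(h)$, which gives \eqref{Polyakov}.

\begin{thebibliography}{99}

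\bibitem{BM} T.A.~Bhuyain, M.~Marcolli, {\em The Ricci flow on noncommutative two-tori}, Lett. Math. Phys. 101 (2012), 173--194.

\bibitem{CM} A.~Connes, H.~Moscovici, {\em Modular curvature for noncommutative two-tori}, J. Amer. Math. Soc. 27 (2014), 639--684; arXiv:1110.3500.

\bibitem{CT} A.~Connes, P.~Tretkoff, {\em The Gauss--Bonnet theorem for the noncommutative two torus}, in ``Noncommutative geometry, arithmetic, and related topics'', Johns Hopkins Univ. Press, 2011, 141--158.

\bibitem{Cer} L.F.~Di Cerbo, {\em Eigenvalues of the Laplacian under the Ricci flow}, Rend. Mat. Appl. 27 (2007), 183--195.

\bibitem{Duv} R.~Duvenhage, {\em Noncommutative Ricci flow in a matrix geometry}, J. Phys. A 47 (2014), 045203.

\bibitem{FK} F.~Fathizadeh, M.~Khalkhali, {\em Scalar curvature for the noncommutative two torus}, J. Noncommut. Geom. 7 (2013), 1145--1183.

\bibitem{FGK} R.~Floricel, A.~Ghorbanpour, M.~Khalkhali, {\em The Ricci curvature in noncommutative geometry}, arXiv:1612.06688.

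\bibitem{Gal} P.X.~Gallagher, {\em The large sieve}, Mathematika 14 (1967), 14--20.

\bibitem{Gor} W.B.~Gordon, {\em Convex functions and harmonic maps}, Proc. Amer. Math. Soc. 33 (1972), 433--437.

\bibitem{Ham88} R.S.~Hamilton, {\em The Ricci flow on surfaces}, Contemp. Math. 71 (1988), 237--262.

\bibitem{KK} A.~Kokotov, D.~Korotkin, {\em Normalized Ricci flow on Riemann surfaces and determinant of Laplacian}, Lett. Math. Phys. 71 (2005), 241--242.

\bibitem{Les} M.~Lesch, {\em Divided differences in noncommutative geometry: rearrangement lemma, functional calculus and expansional formula}, J. Noncommut. Geom. 11 (2017), 193--223.

\bibitem{LM} M.~Lesch, H.~Moscovici, {\em Modular curvature and Morita equivalence}, Geom. Funct. Anal. 26 (2016), 818--873.

\bibitem{McD} E.~McDonald, {\em Nonlinear partial differential equations on noncommutative Euclidean spaces}, J. Evol. Equ. 24 (2024).

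\bibitem{OPS} B.~Osgood, R.~Phillips, P.~Sarnak, {\em Extremals of determinants of Laplacians}, J. Funct. Anal. 80 (1988), 148--211.

\bibitem{Pel} V.V.~Peller, {\em Multiple operator integrals and higher operator derivatives}, J. Funct. Anal. 233 (2006), 515--544.

\bibitem{Ros} J.~Rosenberg, {\em Noncommutative variations on Laplace's equation}, Anal. PDE 1 (2008), 95--114.

\bibitem{RST} M.~Ruzhansky, S.~Shaimardan, K.~Tulenov, {\em H\"ormander type Fourier multiplier theorem and Nikolskii inequality on quantum tori, and applications}, arXiv:2402.17353.

\bibitem{Str} M.~Struwe, {\em On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. 60 (1985), 558--581.

\bibitem{XXY} X.~Xiong, Q.~Xu, Z.~Yin, {\em Sobolev, Besov and Triebel--Lizorkin spaces on quantum tori}, Mem. Amer. Math. Soc. 252 (2018), no.~1203.

\bibitem{YY} F.~Yang, Z.~Yang, {\em Higher-order heat estimates and semilinear heat equations on the noncommutative torus}, arXiv:2605.25513.

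\end{thebibliography}

\end{document}
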